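\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\re}{Re}

\title[Unknown speed and reflecting planar detectors]{Thermo and photoacoustic tomography with unknown speed and reflecting planar detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study multiwave tomography in an unknown medium when the pressure is integrated over a plane which reflects the sound. We prove that measurements on any open set of planes, or on the tangent planes of a smooth, non-analytic, strictly convex surface, determine both the sound speed and the source. The speed is any measurable function bounded above and below, the source is any non-zero $L^2$ function, and the dimension is any $n\ge2$. The same data determine an unknown attenuation law as well.
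\end{abstract}
\maketitle

\section{Introduction}

Thermoacoustic and photoacoustic tomography heat a body with a short electromagnetic pulse and record the ultrasound generated by the thermal expansion. The pressure $u$ obeys
\begin{equation}\label{wave}
(\partial_t^2-c^2(x)\Delta)u=0,\qquad u|_{t=0}=f,\qquad \partial_tu|_{t=0}=0,
\end{equation}
and the image one wants is $f$. Throughout the paper, $n\ge2$, $\Omega\subset\R^n$ is a bounded convex open set, and $f\in L^2(\Omega)$ is extended by zero. The speed $c$ is measurable, lies between two positive constants, and equals one outside $\Omega$. Convexity is no restriction, since $\Omega$ can be enlarged.

The recovery of $f$ for a known smooth speed is well understood \cite{KK,SU09}. The recovery of $c$ for a known source is treated in \cite{SU13a} under a convex foliation condition. In practice neither is known, and a central question of the subject is whether the data determine both. For pointwise measurements in free space, the linearization of this problem is unstable \cite{SU13b}. Uniqueness has been proved for radial speeds by Finch and Hickmann \cite{FH}; under structural or monotonicity conditions by Liu and Uhlmann \cite{LU}, Knox and Moradifam \cite{KM}, and Kian and Uhlmann \cite{KU}; and for classes of piecewise constant speeds by Kian and Liu \cite{KL}. The most recent results assume convexity together with a prescribed relation between $f$ and $c$ \cite{Mo}, or with a product form of $f/c^2$ \cite{CJLTZ}. For one dimension, see \cite{Fe}. In experiments, the speed is often measured separately, for instance with an auxiliary source placed outside the body \cite{Jo}.

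Large planar detectors, which return the integral of the pressure over a plane, were introduced in \cite{HSBP}. Stefanov and Yang \cite{SY} analyzed them for a known, smooth, variable speed, and proposed a model in which the detector reflects the wave. They proved sharp uniqueness and stability results for $f$. They also showed that, under a geometric hypothesis, the echoes between the body and the detector contribute only a smoothing operator. We show that those echoes determine the medium.

To define the data, write $\pi_{\omega,p}=\{x\cdot\omega=p\}$, and let
\[
\Pl=\Big\{(\omega,p)\in\Sn\times\R;\ p>\max_{x\in\bar\Omega}x\cdot\omega\Big\}.
\]
This connected manifold parameterizes the planes which miss $\bar\Omega$. Given $(\omega,p)\in\Pl$, we solve \eqref{wave} in the half-space $x\cdot\omega<p$, with the Neumann condition $\omega\cdot\nabla u=0$ on $\pi_{\omega,p}$, and we set
\begin{equation}\label{N}
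Nf(t,\omega,p)=\int_{\pi_{\omega,p}}u(t,x)\dd S(x),\qquad t>0.
\end{equation}
For $p=1$, this is the operator $N$ of \cite{SY}. The detector takes the positions in a set $\Gamma\subset\Pl$, about which we assume the following.

\medskip
(\textbf{A}) A real analytic function on $\Pl$ which vanishes on $\Gamma$ vanishes identically.
\medskip

Every non-empty open set satisfies (A). It is therefore enough to tilt and shift the detector by arbitrarily small amounts, on one side of the body.

The main result is Theorem~\ref{thm_joint}. It says that if $N$ and $N'$ correspond to two speeds $c$ and $c'$, then under (A),
\[
Nf=N'f'\ \text{ on }(0,\infty)\times\Gamma,\quad f\ne0\qquad\Longrightarrow\qquad c=c'\ \text{ and }\ f=f'.
\]
No regularity, smallness, sign, non-trapping or genericity condition is imposed on either pair. To our knowledge, this is the first uniqueness theorem for the speed and the source in dimension $n\ge2$ which uses passive data and has no such condition. In Theorem~\ref{thm_medium}, we show that the data determine a damping coefficient and a memory kernel too, i.e., a frequency dependent attenuation law at each point. Corollary~\ref{cor} treats the tangent planes of a smooth strictly convex surface which is not analytic. The data then depend on $n$ variables, as in \cite{SY}, and the surface can be arbitrarily close to a sphere. Theorem~\ref{thm_pulse} is the corresponding result for a detector which emits the pulse itself.

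We use infinitely many positions of the detector and all $t>0$, and we prove no stability estimate. The tangent planes of an exact sphere do not satisfy (A). We leave that case open, and our theorems do not settle the problem with a single measurement in free space.

The proof isolates the first two echoes and lets the frequency tend to zero. Low frequency limits were used to linearize the recovery of a speed from \emph{known} sources by Lavrent'ev \cite{La}, see also \cite{Ko}, and they appear in multiwave tomography in \cite{LU,KM,KU}. The harmonic exponentials which arise in the limit are those of Calder\'on \cite{Ca}. The simplest case of our key Lemma~\ref{lem_key} is M.~Riesz's uniqueness theorem for potentials \cite{Ri}. The new point is that the second echo leads to an injective linear equation of this kind, whatever the unknown source and medium are.

\section{Preliminaries}

We include attenuation from the start, since it changes the proofs very little. An \emph{admissible medium} is a triple $(c,a,b)$ with the following properties. The speed $c$ is as above. The functions $a\in L^\infty(\Omega)$ and $b\in C([0,\infty);L^\infty(\Omega))$ are real valued and extended by zero, and $\|b(t)\|_{L^\infty}\le Ce^{-\delta t}$ for some $\delta>0$. Finally, the medium is passive:
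\begin{equation}\label{passive}
\re Z(\ka,x)\ge0\quad\text{for }\re\ka\ge0,\qquad\text{where}\quad Z(\ka,x):=a(x)+\hat b(\ka,x).
\end{equation}
A hat always denotes the Laplace transform in $t$. The lossless case is $a=b=0$. Other examples are the damped equation, where $b=0$ and $a\ge0$, and the relaxation laws of \cite{NSW}.

The pressure is $u=v_t$, where
\begin{equation}\label{v}
\left\{
\begin{array}{rcll}
c^{-2}v_{tt}+av_t+b*v_t-\Delta v&=&0&\text{for }t>0,\ x\cdot\omega<p,\\
\omega\cdot\nabla v&=&0&\text{on }\pi_{\omega,p},\\
(v,v_t)|_{t=0}&=&(0,f),
\end{array}\right.
\end{equation}
and $*$ is convolution over $(0,t)$. If $a=b=0$, then $u$ solves \eqref{wave}.

Duhamel's formula turns \eqref{v} into a Volterra equation, which has a unique solution in $C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$. By \eqref{passive} and Plancherel's formula, the energy $\int(c^{-2}|v_t|^2+|\nabla v|^2)\dd x$ never exceeds its initial value. Outside $\Omega$ the equation is the free one, so $v(t,\cdot)$ vanishes at distances greater than $t$ from $\Omega$. Hence $\int_{\pi_{\omega,p}}v\dd S$ is a continuous function of $t$, of polynomial growth, which vanishes for small $t$. Its distributional derivative is the meaning of \eqref{N}.

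We encode the medium in the potential
\[
V(\ka,x)=\ka^2(c^{-2}(x)-1)+\ka Z(\ka,x)=\sum_{j\ge1}\ka^jV_j(x).
\]
It is holomorphic in $\re\ka>-\delta$ with values in $L^\infty(\Omega)$, and the series converges near zero. The series determines the medium. Indeed, $\ka^{-2}V\to c^{-2}-1$ and $Z\to a$ as $\ka\to+\infty$, and $\hat b=Z-a$.

\begin{lemma}\label{lem_sign}
If $j$ is the smallest index different from $2$ for which $V_j\ne0$, then $(j-2)V_j\le0$ almost everywhere.
\end{lemma}

\begin{proof}
For almost every $x$, the function $Z(\cdot,x)$ is real on the positive axis, and it is either zero or a self-map of the right half-plane. The Schwarz--Pick lemma gives $\partial_\ka Z\le Z/\ka$ for $\ka>0$. Thus $\sum(j-2)\ka^{j-3}V_j=\partial_\ka(Z/\ka)\le0$ for small $\ka>0$, and the claim follows by letting $\ka\to0$.
\end{proof}

From now on $\ka>0$ is small. We use the bilinear pairing $\langle g,h\rangle=\int gh\dd x$ and the notation
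\[
e_\zeta(x)=e^{\zeta\cdot x},\qquad \tilde g(\zeta)=\langle e_\zeta,g\rangle,\qquad \Sigma_\ka=\{\zeta\in\C^n;\ \zeta\cdot\zeta=\ka^2\}.
\]
Let $G_\ka(x)$ be the decaying fundamental solution of $-\Delta+\ka^2$, and let $\sigma$ be the reflection in $\pi_{\omega,p}$. Denote by $G$ and $G^\sigma$ the operators with kernels $G_\ka(x-y)$ and $G_\ka(x-\sigma y)$. They act on $L^2(\Omega)$ unless we say otherwise. Since $G_\ka$ is positive and radially decreasing, $\|G^\sigma\|\le\|G\|$. Also, $\|G\|=O(|\log\ka|)$ and $\|V\|=O(\ka)$, so we may assume $\|V\|\|G\|\le1/4$.

Put $g=c^{-2}f$. The transform of \eqref{v} is $(-\Delta+\ka^2)\hat v=h$ with the Neumann condition, where $h=g-V\hat v$. Therefore $\hat v=(G+G^\sigma)h$ in the half-space, and $(I+VG+VG^\sigma)h=g$. For $y\in\Omega$, the integral of $G_\ka(x-y)$ over $x\in\pi_{\omega,p}$ is $(2\ka)^{-1}e^{-\ka(p-y\cdot\omega)}$. This gives $\widehat{Nf}=e^{-\ka p}\langle e_{\ka\omega},h\rangle$. Set
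\begin{equation}\label{T}
T=(I+VG)^{-1}V,\qquad \phi=(I+VG)^{-1}g.
\end{equation}
Then $h=(I+TG^\sigma)^{-1}\phi$ and $\|TG^\sigma\|\le1/3$. We obtain, on all of $\Pl$,
\begin{equation}\label{series}
e^{\ka p}\,\widehat{Nf}(\ka,\omega,p)=\sum_{j\ge0}(-1)^jE_j,\qquad E_j=\langle e_{\ka\omega},(TG^\sigma)^j\phi\rangle .
\end{equation}
The term $E_0$ is the direct signal, and $E_j$ is the $j$-th echo. The kernel of $G^\sigma$ is real analytic in $(x,y,\omega,p)$ near $\bar\Omega\times\bar\Omega\times\Pl$, because $x\ne\sigma y$ there. Hence $h$, and with it \eqref{series}, is real analytic on $\Pl$.

The operator $T$ is symmetric with respect to $\langle\cdot,\cdot\rangle$. We write
\[
\tau(\zeta_1,\zeta_2)=\langle e_{\zeta_1},Te_{\zeta_2}\rangle,\qquad U(\zeta)=\tau(\ka\omega,\zeta),
\]
suppressing the dependence on $\ka$ and $\omega$. Primes will always refer to a second medium and source. We have
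\begin{equation}\label{diff}
T-T'=(I+VG)^{-1}(V-V')(I+GV')^{-1}.
\end{equation}
In particular, if $V-V'=\ka^r(W_0+\ka W_1+\cdots)$, then
\begin{equation}\label{born}
\ka^{-r}(\tau-\tau')(\zeta_1,\zeta_2)\to\widetilde W_0(\zeta_1+\zeta_2)\quad\text{as }\ka\to0,
\end{equation}
locally uniformly on $\C^n\times\C^n$.

\section{Separation of the echoes}

The echoes may overlap in time, since the medium can trap the waves. We show that the first two can still be extracted from the data.

Let $S_\omega$ be the unit sphere of $\omega^\perp$; it consists of two points if $n=2$. For $s\ge\ka$ and $\theta\in S_\omega$, set
\begin{equation}\label{zeta}
\rho=\sqrt{s^2-\ka^2},\qquad \zeta=s\omega+\ii\rho\theta,\qquad \bar\zeta=s\omega-\ii\rho\theta .
\end{equation}
Both vectors lie in $\Sigma_\ka$. The Fourier transform along $\omega^\perp$, written in polar coordinates, gives Weyl's plane wave formula
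\begin{equation}\label{weyl}
G_\ka(x)=\gamma\int_\ka^\infty\!\!\int_{S_\omega}e^{-\zeta\cdot x}\rho^{n-3}\dd\theta\dd s\quad\text{for }x\cdot\omega>0,\qquad \gamma=\tfrac12(2\pi)^{1-n}.
\end{equation}
It holds for $\ka=0$ too, if $n\ge3$. Since $\zeta\cdot\sigma y=2ps-\bar\zeta\cdot y$, the kernel of $G^\sigma$ is
\[
G_\ka(\sigma y-x)=\gamma\int_\ka^\infty\!\!\int_{S_\omega}e^{-2ps}e_\zeta(x)e_{\bar\zeta}(y)\rho^{n-3}\dd\theta\dd s .
\]
The substitution $\theta\mapsto-\theta$ exchanges $\zeta$ and $\bar\zeta$. Therefore
\begin{equation}\label{EJ}
E_0=\tilde\phi(\ka\omega),\qquad E_j=\gamma^j\int_{j\ka}^\infty e^{-2ps}J_j(s)\dd s,\quad j=1,2,
\end{equation}
with absolutely convergent integrals, where
\begin{align}
J_1(s)&=\rho^{n-3}\int_{S_\omega}U(\zeta)\,\tilde\phi(\bar\zeta)\dd\theta,\label{J1}\\
J_2(s)&=\int_\ka^{s-\ka}(\rho_1\rho_2)^{n-3}\iint_{S_\omega\times S_\omega}U(\bar\zeta_1)\,\tau(\zeta_1,\zeta_2)\,\tilde\phi(\bar\zeta_2)\dd\theta_1\dd\theta_2\dd s_1 .\label{J2}
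\end{align}
Here $s_2=s-s_1$, and $\rho_j,\zeta_j$ are defined by \eqref{zeta} in terms of $s_j,\theta_j$. The functions $J_j$ depend on $\ka$ and $\omega$, but not on $p$.

\begin{lemma}\label{lem_echo}
Assume (A), and let $Nf=N'f'$ on $(0,\infty)\times\Gamma$. Then for all small $\ka>0$ and all $\omega\in\Sn$,
\[
E_0=E_0',\qquad J_1=J_1'\ \text{ for }s>\ka,\qquad J_2=J_2'\ \text{ for }s>2\ka .
\]
Moreover, $\tilde\phi(\zeta)=\tilde\phi'(\zeta)$ for all $\zeta$ of the form \eqref{zeta}.
\end{lemma}

\begin{proof}
We use the following classical fact. If the integral $\int_0^\infty e^{-\lambda s}J(s)\dd s$ converges absolutely for large $\lambda$ and is $O(e^{-\lambda L})$ as $\lambda\to+\infty$, then $J=0$ almost everywhere on $(0,L)$. Indeed, $\int_0^Le^{\lambda(L-s)}J(s)\dd s$ is entire of exponential type, and it is bounded on the left half-plane and on the positive axis. By the Phragm\'en--Lindel\"of principle it is constant, and it tends to zero as $\lambda\to-\infty$.

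Next, $J_j$ is real analytic for $s>j\ka$. This is clear for $J_1$. In \eqref{J2}, substitute $s_1=\ka+\mu(s-2\ka)$ with $0<\mu<1$. Then
\[
\rho_1=\sqrt{\mu(s-2\ka)(s_1+\ka)},\qquad \rho_2=\sqrt{(1-\mu)(s-2\ka)(s_2+\ka)}.
\]
The integrand is the integrable weight $(\mu(1-\mu))^{(n-3)/2}$ times a function which is analytic in $s>2\ka$, uniformly in the other variables.

Fix $\ka$. By (A), the two series \eqref{series} have the same sum on all of $\Pl$. Fix $\omega$ and let $p\to\infty$. Then $\|G^\sigma\|=O(e^{-2\ka p})$, so the tail of \eqref{series} starting with $E_j$ is $O(e^{-2j\ka p})$. Hence $E_0=E_0'$, and $E_1-E_1'=O(e^{-4\ka p})$. By \eqref{EJ} and the fact above, $J_1=J_1'$ on $(\ka,2\ka)$, and by analyticity for all $s>\ka$. Thus $E_1=E_1'$, and $E_2-E_2'=O(e^{-6\ka p})$. In the same way, $J_2=J_2'$ on $(2\ka,3\ka)$, and then for all $s>2\ka$.

Finally, $E_0=E_0'$ says that $(\tilde\phi-\tilde\phi')(\ka\omega\cos\beta+\ka\theta\sin\beta)=0$ for real $\beta$. The same holds for imaginary $\beta$, which is the last statement.
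\end{proof}

\section{Low frequency analysis}

In this section, $n\ge3$. We begin with an informal description of the mechanism, which is not used in the proofs. Let the medium be lossless, let $q=c^{-2}-1$, and let $Q=G_0*q$ and $\Phi=G_0*g$ be the Newtonian potentials. As $\ka\to0$,
\[
E_1\approx\ka^2\int q(x)\,\Phi(\sigma x)\dd x,\qquad E_2\approx\ka^4\int q(x)\,(Q\Phi)(\sigma x)\dd x .
\]
The direct signal gives $\Phi$ outside $\Omega$. Since $\Phi$ is harmonic there, the first echo sees only the harmonic moments of $q$, which is the same as $Q$ outside $\Omega$. The second echo is then a \emph{linear} equation for $q$ with the known kernel $Q\Phi$. That kernel is not harmonic, and it detects all of $q$. The difficulty is that $\Phi$ or $Q$ may vanish identically outside $\Omega$, so we have to find the true leading terms.

Call an entire function on $\C^n$ \emph{non-trivial} if it does not vanish identically on the null cone $\Sigma_0$. Every entire $P\not\equiv0$ can be written as
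\begin{equation}\label{factor}
P(\eta)=(\eta\cdot\eta)^jP_0(\eta),\qquad j\ge0,\quad P_0\text{ non-trivial}.
\end{equation}
Indeed, if $P$ vanishes on $\Sigma_0$, then $P/(\eta\cdot\eta)$ is holomorphic off the origin, and hence entire. Each such division lowers the order of vanishing at the origin by two, so the process stops.

A \emph{symbol} is a finite sum $A(s,\zeta)=\sum_{l\ge l_0}s^lA_l(\zeta)$, where $l_0\ge0$, the $A_l$ are entire, and $A_{l_0}$ is non-trivial. Let $H$ be a function of $\ka$, $\omega$ and of $\zeta$ as in \eqref{zeta}. We say that $H$ has the \emph{leading term} $\alpha(\ka)A$ if $A$ is a symbol and
\[
\alpha(\ka)^{-1}H-A\big(s,s(\omega+\ii\theta)\big)\to0\quad\text{as }\ka\to0 .
\]
This limit, and all $o$ and $O$ estimates of such functions below, are uniform in $\omega$, $\theta$ and bounded $s\ge\ka$. Note that $|\zeta-s(\omega+\ii\theta)|\le\ka$.

\subsection{The leading terms}

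\begin{lemma}\label{lem_phi}
If $Nf$ does not vanish identically on $(0,\infty)\times\Pl$, then $\tilde\phi(\zeta)$ has a leading term.
\end{lemma}

\begin{proof}
Let $\bar\Omega\subset\{|x|<R\}$, let $Y$ be the shell $R\le|x|\le R+3$, and let $w=G_\ka*\phi$. Take $\chi\in C_0^\infty$ equal to one for $|x|\le R+1$ and to zero for $|x|\ge R+2$. Put $\phi^\sharp=[\Delta,\chi]w$. Then
\[
\phi^\sharp=\phi-(-\Delta+\ka^2)(\chi w)=(-\Delta+\ka^2)\big((1-\chi)w\big),
\]
so
\begin{equation}\label{sharp}
\widetilde{\phi^\sharp}=\tilde\phi\ \text{ on }\Sigma_\ka,\qquad G_\ka*\phi^\sharp=(1-\chi)w.
\end{equation}
Suppose that $w|_Y=0$ for all small $\ka$. Then $\tilde\phi=0$ on $\Sigma_\ka$, so $E_0=0$ and $G^\sigma\phi=0$. By \eqref{series}, $\widehat{Nf}=0$ for small $\ka$, and hence $Nf=0$, which we have excluded.

The series of the Bessel function $K_{n/2-1}$ shows that
\[
G_\ka(x)=|x|^{2-n}\big(F_1(\ka|x|)+\ka|x|\log(\ka|x|)\,F_2(\ka|x|)\big)
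\]
with $F_1,F_2$ entire. By \eqref{T}, $w|_Y$ is therefore a convergent power series in $\ka$ and $\ka\log\ka$ with coefficients in $C^2(Y)$, and they are not all zero. Among the non-zero terms of the lowest total degree, choose the one with the highest power of $\log\ka$, and write it as $\alpha(\ka)\Phi$. Then $w/\alpha\to\Phi$ in $C^2(Y)$, so $\Phi\not\equiv0$ is harmonic in $Y$. Also, $\phi^\sharp/\alpha\to\varphi:=[\Delta,\chi]\Phi$ uniformly.

By \eqref{sharp}, $\alpha(\ka)\tilde\varphi$ is a leading term of $\tilde\phi$, provided that $\tilde\varphi$ is non-trivial. If it were not, \eqref{weyl} with $\ka=0$ would give $G_0*\varphi=0$ for $|x|>R+2$. The limit of \eqref{sharp} is $G_0*\varphi=(1-\chi)\Phi$ in $Y$. So $\Phi$ would vanish in an open subset of $Y$, and hence in $Y$, which is a contradiction.
\end{proof}

Consider now two admissible media with $V\ne V'$. We label them so that the order of vanishing $m$ of $V$ at $\ka=0$ does not exceed that of $V'$, and we set
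\begin{equation}\label{mrd}
V-V'=\ka^r(W_0+\ka W_1+\cdots),\quad W_0\ne0;\qquad d=\begin{cases}2,&m=2,\\0,&m\ne2.\end{cases}
\end{equation}
Then $1\le m\le r<\infty$.

\begin{lemma}\label{lem_U}\
\begin{itemize}
\item[(a)] $U$ has a leading term $\ka^{m+k}A$ with $0\le k\le d$. The sum $U+U'$ has a leading term as well.
\item[(b)] Either $U-U'$ has a leading term, or $U-U'=o(\ka^{r+d})$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider first any function of the form
\begin{equation}\label{H}
H=\sum_{l=0}^d\ka^l\,\tilde w_l(\zeta+\ka\omega)+o(\ka^d),\qquad w_l\in L^2(\Omega).
\end{equation}
For each $w_l\ne0$, write $\tilde w_l=(\eta\cdot\eta)^{j_l}P_l$ as in \eqref{factor}. Let $k$ be the minimum of $l+j_l$, with $k=\infty$ if all $w_l$ vanish. We have
\[
(\zeta+\ka\omega)\cdot(\zeta+\ka\omega)=2\ka(s+\ka).
\]
If $k>d$, it follows that $H=o(\ka^d)$. If $k\le d$, then $H$ has the leading term
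\[
\ka^k\sum_{l+j_l=k}(2s)^{j_l}P_l(\zeta).
\]
The sum is a symbol because the exponents $j_l$ in it are distinct. The case $k\le d$ occurs whenever $\int w_l\dd x\ne0$ for some $l\le d$, since then $j_l=0$.

We claim that $\ka^{-r}(U-U')=\ka^{-r}\langle e_\zeta,(T-T')e_{\ka\omega}\rangle$ is of the form \eqref{H}. For $d=0$ this is \eqref{born}. For $d=2$, both $V$ and $V'$ are $O(\ka^2)$, and $G$ converges in norm to the Newtonian potential operator $G_0$. Then \eqref{diff} gives, in operator norm,
\[
\ka^{-r}(T-T')=W_0+\ka W_1+\ka^2\big(W_2-V_2G_0W_0-W_0G_0V_2'\big)+o(\ka^2).
\]
Since $e_{\ka\omega}=1+O(\ka)$, we obtain \eqref{H} with
\[
w_0=W_0,\qquad w_1=W_1,\qquad w_2=W_2-V_2\,(G_0*W_0)-W_0\,(G_0*V_2').
\]
This proves (b).

The same computation, with the second potential replaced by zero and $r$ by $m$, shows that $\ka^{-m}U$ is of the form \eqref{H}. Now $w_0=V_m$, and if $m=2$,
\[
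w_1=V_3,\qquad w_2=V_4-V_2\,(G_0*V_2).
\]
If $m\ne2$, Lemma~\ref{lem_sign} gives $(m-2)\int w_0<0$. If $m=2$ and $V_3\ne0$, it gives $\int w_1<0$. If $m=2$ and $V_3=0$, it gives $V_4\le0$, and then
\[
\int w_2\dd x\le-\langle V_2,G_0*V_2\rangle<0,
\]
because $V_2\ne0$ is real and the Newtonian kernel is positive definite. In each case $k\le d$, which proves the statement about $U$.

The function $\ka^{-m}U'$ has the same expansion, with coefficients $w_l'$ built from $V'$. If $m\ne2$, then $(m-2)\int w_0'\le0$. If $m=2$, then $V_3'\le0$, and $V_3'=0$ implies $\int w_2'\le0$. Hence $\int(w_l+w_l')\ne0$ for some $l\le d$, and $U+U'$ has a leading term.
\end{proof}

\subsection{Injectivity of the limit equations}

The next lemma shows that the averages in \eqref{J1} and \eqref{J2} cannot annihilate a product of leading terms. In it, $\ka=0$, so that $\zeta=s(\omega+\ii\theta)$ and $\zeta_j=s_j(\omega+\ii\theta_j)$, with $s_2=s-s_1$.

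\begin{lemma}\label{lem_key}
Let $A$ and $B$ be symbols, and let $P\not\equiv0$ be entire. Then neither of the functions
\begin{align*}
K_1&=\int_{S_\omega}A(s,\zeta)B(s,\bar\zeta)\dd\theta,\\
K_2&=\int_0^s(s_1s_2)^{n-3}\iint_{S_\omega\times S_\omega}A(s_1,\bar\zeta_1)\,P(\zeta_1+\zeta_2)\,B(s_2,\bar\zeta_2)\dd\theta_1\dd\theta_2\dd s_1
\end{align*}
vanishes for all $\omega\in\Sn$ and $s>0$.
\end{lemma}

\begin{proof}
We rotate $\omega$ through a large imaginary angle. In the limit, all vectors in the integrals become positive multiples of one null vector, and no cancellation is possible.

Let $s^lA_0(\zeta)$ and $s^{k}B_0(\zeta)$ be the terms of $A$ and $B$ with the lowest power of $s$, and factor $P$ as in \eqref{factor}. The non-zero null vectors are the positive multiples of
\[
\nu=\tfrac12(\mathbf e_1-\ii\mathbf e_2),
\]
where $(\mathbf e_1,\mathbf e_2)$ runs over the orthonormal pairs in $\R^n$. Since $n\ge3$, the complex manifold $\Sigma_0\setminus0$ is connected. Therefore $A_0B_0P_0$ is non-trivial. We fix the pair so that none of $A_0(z\nu)$, $B_0(z\nu)$, $P_0(z\nu)$ vanishes identically in $z\in\C$. Let their orders of vanishing at $z=0$ be $n_A,n_B,n_P$.

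Let $R_\beta$ be the rotation by the angle $\beta$ in the plane of $\mathbf e_1,\mathbf e_2$. For $x\in\C^n$, put $x_j=x\cdot\mathbf e_j$ and $x''=x-x_1\mathbf e_1-x_2\mathbf e_2$. Then
\[
R_\beta x=e^{\ii\beta}(x_1+\ii x_2)\nu+e^{-\ii\beta}(x_1-\ii x_2)\bar\nu+x''.
\]
Take $\omega=R_\beta\mathbf e_1$ and $\theta=R_\beta\vartheta$ with $\vartheta\in S_{\mathbf e_1}$, so that
\[
\zeta=sR_\beta(\mathbf e_1+\ii\vartheta),\qquad\bar\zeta=sR_\beta(\mathbf e_1-\ii\vartheta).
\]
Do the same for $\zeta_1,\zeta_2$, and substitute $s_j=\mu_js$, where $\mu_1=\mu$, $\mu_2=1-\mu$, $0<\mu<1$. These formulas extend $K_1$ and $K_2$ to entire functions of $(\beta,s)$. If one of them vanishes for real $\beta$ and $s>0$, it vanishes identically.

Fix $z\ne0$, and let $s\to0$ with $e^{\ii\beta}=z/s$. Then, uniformly in $\vartheta$,
\[
\zeta\to z(1-y)\nu,\qquad\bar\zeta\to z(1+y)\nu,\qquad\text{where } y=\vartheta\cdot\mathbf e_2 .
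\]
Since $n\ge3$, we have $|y|<1$ for almost every $\vartheta$. We get
\[
s^{-l-k}K_1\to\int_{S_{\mathbf e_1}}A_0\big(z(1-y)\nu\big)B_0\big(z(1+y)\nu\big)\dd\vartheta .
\]
The coefficient of $z^{n_A+n_B}$ on the right is a non-zero multiple of $\int(1-y)^{n_A}(1+y)^{n_B}\dd\vartheta>0$. Hence $K_1\not\equiv0$.

For $K_2$, observe that
\[
(\zeta_1+\zeta_2)\cdot(\zeta_1+\zeta_2)=2s^2\mu_1\mu_2(1-\vartheta_1\cdot\vartheta_2)
\]
does not depend on $\beta$. Therefore, in the same limit,
\[
s^{-(2n-5+l+k+2j)}K_2\to\int_0^1\!\!\iint M\,A_0(z\lambda_A\nu)\,P_0(z\lambda_P\nu)\,B_0(z\lambda_B\nu)\dd\vartheta_1\dd\vartheta_2\dd\mu,
\]
where, with $y_1=\vartheta_1\cdot\mathbf e_2$ and $y_2=\vartheta_2\cdot\mathbf e_2$,
\begin{gather*}
M=2^j\mu_1^{\,l}\mu_2^{\,k}(\mu_1\mu_2)^{n-3+j}(1-\vartheta_1\cdot\vartheta_2)^j,\\
\lambda_A=\mu_1(1+y_1),\qquad\lambda_P=\mu_1(1-y_1)+\mu_2(1-y_2),\qquad\lambda_B=\mu_2(1+y_2).
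\end{gather*}
These four functions are positive almost everywhere. The coefficient of $z^{n_A+n_P+n_B}$ in the limit is a non-zero multiple of the integral of $M\lambda_A^{n_A}\lambda_P^{n_P}\lambda_B^{n_B}$, so it is not zero. Hence $K_2\not\equiv0$.
\end{proof}

\section{Uniqueness}

We return to all dimensions $n\ge2$. We recover the medium first, without knowing the source.

\begin{thm}\label{thm_medium}
Let $\Gamma$ satisfy (A). Let $(c,a,b)$ and $(c',a',b')$ be admissible media, and let $f,f'\in L^2(\Omega)$. If
\[
Nf=N'f'\not\equiv0\quad\text{on }(0,\infty)\times\Gamma,
\]
then $c=c'$, $a=a'$ and $b=b'$.
\end{thm}

\begin{proof}
Suppose that $V\ne V'$, and use the labeling and the notation \eqref{mrd}. By Lemma~\ref{lem_echo}, we may replace $\tilde\phi'$ by $\tilde\phi$ in $J_1'$ and $J_2'$. The equality of the first echoes reads
\begin{equation}\label{first}
\int_{S_\omega}(U-U')(\zeta)\,\tilde\phi(\bar\zeta)\dd\theta=0,\qquad \omega\in\Sn,\ s>\ka .
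\end{equation}

\emph{The case $n\ge3$.} By Lemma~\ref{lem_phi}, $\tilde\phi$ has a leading term $\alpha(\ka)B$. If $U-U'$ had a leading term too, we could divide \eqref{first} by the two scales and let $\ka\to0$. This would give $K_1\equiv0$, contrary to Lemma~\ref{lem_key}. By Lemma~\ref{lem_U}(b), therefore,
\begin{equation}\label{small}
U-U'=o(\ka^{r+d}).
\end{equation}

We turn to the second echoes. The difference $J_2-J_2'=0$ is the integral \eqref{J2} with the product $U\tau\tilde\phi$ replaced by
\[
U(\bar\zeta_1)\,(\tau-\tau')(\zeta_1,\zeta_2)\,\tilde\phi(\bar\zeta_2)+(U-U')(\bar\zeta_1)\,\tau'(\zeta_1,\zeta_2)\,\tilde\phi(\bar\zeta_2).
\]
Let $\ka^{m+k}A$ be the leading term of $U$ given by Lemma~\ref{lem_U}(a), and divide by $\ka^{m+k+r}\alpha(\ka)$. By \eqref{born}, the first summand tends to $A(s_1,\bar\zeta_1)\widetilde W_0(\zeta_1+\zeta_2)B(s_2,\bar\zeta_2)$. The second one tends to zero, because of \eqref{small}, the estimate $\tau'=O(\ka^m)$, and the inequality $k\le d$. By dominated convergence, $K_2\equiv0$ with $P=\widetilde W_0$. Since $W_0\ne0$, this contradicts Lemma~\ref{lem_key}.

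\emph{The case $n=2$.} Here the first echo is enough. Put $\omega(\beta)=(\cos\beta,\sin\beta)$. The curve $\Sigma_\ka$ is parameterized by $\ka\omega(\beta)$, $\beta\in\C$. Set
\[
F(\beta)=\tilde\phi(\ka\omega(\beta)),\qquad D(\beta_1,\beta_2)=(\tau-\tau')(\ka\omega(\beta_1),\ka\omega(\beta_2)).
\]
These functions are entire and $2\pi$-periodic, and $D$ is symmetric. If $F\equiv0$, then every term of \eqref{series} vanishes. Since $Nf\not\equiv0$, there is a sequence of $\ka\to0$ for which $F\not\equiv0$. Fix such a $\ka$.

For $\omega=\omega(\beta)$ and $s=\ka\cosh y$, the two vectors $\zeta$ in \eqref{first} are $\ka\omega(\beta\pm\ii y)$. Thus
\[
D(\beta,\beta+\vartheta)F(\beta-\vartheta)+D(\beta,\beta-\vartheta)F(\beta+\vartheta)=0
\]
for real $\beta$ and $\vartheta=\ii y$, and hence for all complex $\beta,\vartheta$. Take $\vartheta$ real with $\vartheta/\pi$ irrational. By the symmetry of $D$, the meromorphic function
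\[
C(\beta)=\frac{D(\beta,\beta+\vartheta)}{F(\beta)F(\beta+\vartheta)}
\]
satisfies $C(\beta)=-C(\beta-\vartheta)$. It has the incommensurable real periods $2\pi$ and $2\vartheta$, so it is constant, and the constant is zero. Such $\vartheta$ are dense, and therefore $D\equiv0$. In other words, $\tau=\tau'$ on $\Sigma_\ka\times\Sigma_\ka$.

Let $\nu=\frac12(1,-\ii)$. For $z_1,z_2\ne0$, the vectors $z_1\nu+\ka^2z_1^{-1}\bar\nu$ and $z_2\bar\nu+\ka^2z_2^{-1}\nu$ lie in $\Sigma_\ka$. Letting $\ka\to0$ along our sequence in \eqref{born}, we get $\widetilde W_0(z_1\nu+z_2\bar\nu)=0$. Since $\nu$ and $\bar\nu$ span $\C^2$, this gives $W_0=0$, a contradiction.
\end{proof}

By \eqref{series}, $\widehat{Nf}\to\int c^{-2}f\dd x$ as $\ka\to0$. The data are therefore non-zero for every physical source $f\ge0$, $f\ne0$, in any admissible medium. In a medium without memory, they are non-zero for every $f\ne0$, and they determine $f$ too. This is our main result.

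\begin{thm}\label{thm_joint}
Let $n\ge2$, and let $\Gamma$ satisfy (A). Let $c,c'$ be measurable speeds, bounded above and below by positive constants and equal to one outside $\Omega$. Let $a,a'\in L^\infty(\Omega)$ be non-negative, possibly zero, and let $b=b'=0$. If $f,f'\in L^2(\Omega)$, $f\ne0$, and
\[
Nf=N'f'\quad\text{on }(0,\infty)\times\Gamma,
\]
then $c=c'$, $a=a'$ and $f=f'$.
\end{thm}

\begin{proof}
It suffices to show that in a fixed medium with $b=0$, the equality $Nf=0$ on $(0,\infty)\times\Gamma$ forces $f=0$. Then Theorem~\ref{thm_medium} applies and shows that the media coincide, and we apply the same statement to $f-f'$. Since $c$ is only measurable, we use a spectral argument in place of unique continuation for the wave equation.

Let $Nf=0$. By Lemma~\ref{lem_echo} with $f'=0$, we have $\tilde\phi(\zeta)=0$ for all $\zeta$ as in \eqref{zeta}. Every point outside $\bar\Omega$ is separated from $\bar\Omega$ by a plane. So \eqref{weyl} shows that $w=G_\ka*\phi\in H^2(\R^n)$ vanishes outside $\bar\Omega$ for small $\ka>0$. By \eqref{T},
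\[
(-\Delta+\ka^2c^{-2}+\ka a)w=c^{-2}f .
\]
Let $\Omega_1$ be an open ball containing $\bar\Omega$. On the energy space $H_0^1(\Omega_1)\oplus L^2(\Omega_1;c^{-2}\mathrm{d}x)$, consider
\[
\mathbf P=\begin{pmatrix}0&I\\c^2\Delta&-c^2a\end{pmatrix}
\]
with the Dirichlet boundary condition. It has compact resolvent, and $(\ka-\mathbf P)(w,\ka w)=(0,f)$. By analytic continuation, the meromorphic function $(\ka-\mathbf P)^{-1}(0,f)$, $\ka\in\C$, vanishes in $\Omega_1\setminus\bar\Omega$.

At a pole $\ka_0$, the leading Laurent coefficient of this function would be an eigenvector $(w_0,\ka_0w_0)$, with $|\Delta w_0|\le C|w_0|$ and $w_0=0$ in $\Omega_1\setminus\bar\Omega$. Elliptic unique continuation gives $w_0=0$. So there are no poles, and all Riesz projections of $\mathbf P$ annihilate $(0,f)$. Equivalently, $(0,f)$ is orthogonal to all root vectors of $\mathbf P^*$.

By Keldysh's theorem \cite[Chapter V, \S10]{GK}, if $L$ is self-adjoint and $L^{-1}$ belongs to a Schatten class, then the root vectors of any bounded perturbation of $L$ span a dense subspace. The operator $\ii\mathbf P^*$ is such a perturbation of the one with $a=0$. Indeed, by the min-max principle, the $j$-th Dirichlet eigenvalue of $-c^2\Delta$ is at least $j^{2/n}/C$. Hence $f=0$.
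\end{proof}

Next we let the detector move as in \cite{SY}, staying tangent to a fixed surface around the body.

\begin{coro}\label{cor}
Let $S$ be a closed, convex, $C^\infty$ hypersurface with positive principal curvatures which encloses $\bar\Omega$. If $S$ is not real analytic, then Theorems~\ref{thm_medium} and~\ref{thm_joint} hold with $\Gamma$ the set of the tangent planes of $S$.
\end{coro}

\begin{proof}
The set $\Gamma$ is the graph $p=h(\omega)$ of the support function $h\in C^\infty(\Sn)$ of $S$. If (A) fails, then $\Gamma$ lies in a real analytic subset of $\Pl$ of dimension $n-1$. By a theorem of Malgrange \cite[Chapter VI, Proposition 3.11]{Ma}, a $C^\infty$ submanifold contained in a real analytic set of the same dimension is real analytic. So $h$ is analytic. Then so is the embedding $\omega\mapsto h(\omega)\omega+\nabla_{\Sn}h(\omega)$, whose image is $S$.
\end{proof}

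\begin{example}\rm
A sphere with an arbitrarily small smooth bump satisfies the assumptions of Corollary~\ref{cor}. Condition (A) also holds for the planes with $\omega$ in a small open cap and $p$ in a sequence of distinct numbers, if the sequence converges and the limit planes are in $\Pl$. Some condition on $\Gamma$ is necessary: if all planes in $\Gamma$ are parallel to one vector, then translating the medium and the source along that vector does not change the data.
\end{example}

\section{Pulse-echo measurements}

The same method applies when there is no internal source and the detector is used as a transducer. Fix $0\ne\psi\in C_0^\infty(0,\infty)$. In \eqref{v}, take $f=0$, and replace the boundary condition by $\omega\cdot\nabla v=\partial_t\psi$. The solution is
\[
v=\psi(t-p+x\cdot\omega)+v_{\rm sc}.
\]
Here $v_{\rm sc}$ has zero Cauchy and Neumann data, and solves the equation in \eqref{v} with a right-hand side in $L^1((0,\infty);L^2(\Omega))$. The Laplace transform of that right-hand side is $-\hat\psi(\ka)e^{-\ka p}Ve_{\ka\omega}$. The transducer records
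\[
N_{\rm sc}(t,\omega,p)=\partial_t\int_{\pi_{\omega,p}}v_{\rm sc}(t,x)\dd S(x).
\]

\begin{thm}\label{thm_pulse}
Let $n\ge3$, and let $\Gamma$ satisfy (A). Then $N_{\rm sc}$, known on $(0,\infty)\times\Gamma$, determines the admissible medium $(c,a,b)$ uniquely.
\end{thm}

\begin{proof}
For small $\ka>0$ we have $\hat\psi(\ka)\ne0$. After division by the known factor $-\hat\psi(\ka)e^{-\ka p}$, the data are given by \eqref{series} with $g=Ve_{\ka\omega}$. Then $\phi=Te_{\ka\omega}$, that is, $\tilde\phi=U$. This $\phi$ is analytic in $\omega$ and independent of $p$. Hence the proof of Lemma~\ref{lem_echo} shows that two media with the same data have $J_1=J_1'$ and $J_2=J_2'$.

Suppose that $V\ne V'$, and use the notation \eqref{mrd}. By the symmetry $\theta\mapsto-\theta$, the equality $J_1=J_1'$ can be written as
\[
\int_{S_\omega}(U-U')(\zeta)\,(U+U')(\bar\zeta)\dd\theta=0 .
\]
By Lemma~\ref{lem_U}(a), $U+U'$ has a leading term. By Lemma~\ref{lem_key}, $U-U'$ cannot have one, so \eqref{small} holds.

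Let $\ka^{m+k}A$ be the leading term of $U$. Since $r\ge m$ and $d\ge k$, we also have $U'=O(\ka^{m+k})$. Therefore
\[
U(\bar\zeta_1)\,\tau\,U(\bar\zeta_2)-U'(\bar\zeta_1)\,\tau'\,U'(\bar\zeta_2)=U(\bar\zeta_1)(\tau-\tau')U(\bar\zeta_2)+o(\ka^{2m+2k+r}).
\]
Divide $J_2-J_2'=0$ by $\ka^{2m+2k+r}$, and let $\ka\to0$. We get $K_2\equiv0$ with $B=A$ and $P=\widetilde W_0$, contrary to Lemma~\ref{lem_key}.
\end{proof}

\textbf{Remark:} In this experiment, the direct signal $E_0=\tau(\ka\omega,\ka\omega)$ is the backscattering amplitude at an imaginary frequency. It determines smooth speeds close to a constant \cite{SU97}. Theorem~\ref{thm_pulse} does not say that $E_0$ alone determines a general speed. It says that uniqueness becomes global once the reverberation between the transducer and the body is kept in the model.

\end{document}
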